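# Short Proofs of the Error–Erasure Exponent Bounds for Block Codes with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakiboğlu and Zheng bounded, from both sides, the trade off between the error and erasure exponents of fixed length block codes on discrete memoryless channels with feedback. Short, self-contained proofs of both bounds are given. The inner bound is obtained by applying Markov's inequality to a single random variable. This needs no packing lemma, keeps the original finite length error term, and loses no rate. The outer bound is obtained from one change of measure, in which a second message is drawn from the posterior distribution. It needs no list decoding and no earlier bound on error exponents.

## I. Introduction

Feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged, as Shannon [2] proved, and Haroutunian [3] limited what it can do for the error exponent of fixed length codes. Much more can be gained if the decoding time may vary or the decoder may erase. Burnashev [4] determined the error exponent of variable length codes. Yamamoto and Itoh [5] attained it by repeating a fixed length code with erasures, made of a communication phase and a control phase.

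Without feedback, the trade off between errors and erasures goes back to Forney [6]. Csiszár and Körner [7] treated it by the method of types, and Telatar and Gallager [8], [9] improved the bounds for some channels. Later work includes the exact random coding exponents of Somekh-Baruch and Merhav [10] and the one-shot bounds of Elkayam and Feder [11].

Nakiboğlu and Zheng [1] joined these two lines of work. Their main result is an inner bound [1, Theorem 1], which they complement with an outer bound [1, Theorem 3]. For the first they use the packing lemma, a family of domination rules, and separate sums over intersections of shells for errors and for erasures. For the second they combine a product inequality for list decoders, a converse for two messages, Haroutunian's theorem, and a low rate improvement of that theorem. We know of no other proof of either bound.

After fixing notation in Section II, we prove the inner bound in Section III. There we define a score $S$ whose exponential moment is only polynomial in the block length. An erasure forces $S$ above the erasure exponent, and an error forces it above the error exponent. In Section IV we prove the outer bound by constructing two interchangeable messages, of which the decoder can output at most one. The Appendix deals with phase lengths that are not integers.

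Several ideas are borrowed. The code and decoder of Section III are those of [1], which builds on [5] and [8]; only the analysis is new. Lemma 1 is standard type counting. Its first part bounds Shtarkov's sum [12], and exponential moments of empirical divergences are studied in [13]. Selecting a code by averaging one weighted quantity is also how the packing lemma is proved in [7], and Lomnitz and Feder [14] base a proof of the coding theorem on Markov's inequality. In Section IV the auxiliary channel comes from [3], while the splitting of the block and the intermediate output distribution come from Shannon, Gallager and Berlekamp [15]. Berlin *et al.* [16] give a related two phase converse for variable length codes. Posterior sampling is a known decoding device [17], and the symmetry we use is known in statistical physics as the Nishimori identity.

## II. Model and Notation

The channel $W$ has finite alphabets $\mathcal X$ and $\mathcal Y$, with $|\mathcal X|\ge2$, and capacity $C$. The message $M$ is uniform on $\mathcal M$. Both terminals know a random variable $A$ independent of $M$, and we put $Z^t=(A,Y^t)$. The input at time $t$ is $X_t(M,Z^{t-1})$, and the decision is $\hat M(Z^n)\in\mathcal M\cup\{\mathbf x\}$, where $\mathbf x$ denotes an erasure. This includes the randomized codes of [1], since all random seeds can be drawn in advance. The erasure and error probabilities are
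$$P_{\mathbf x}=\mathbf P[\hat M=\mathbf x],\qquad P_{\mathbf e}=\mathbf P[\hat M\notin\{M,\mathbf x\}].$$

A sequence of codes is *reliable* if $P_{\mathbf e}+P_{\mathbf x}+1/|\mathcal M|\to0$. Its rate, erasure exponent and error exponent are the lower limits of $\frac1n\ln|\mathcal M|$, $-\frac1n\ln P_{\mathbf x}$ and $-\frac1n\ln P_{\mathbf e}$. We write $\mathcal E_{\mathbf e}(R,E_{\mathbf x})$ for the supremum of the error exponents of reliable sequences with rate at least $R$ and erasure exponent at least $E_{\mathbf x}$.

Mutual information is $I(P,V)$, conditional divergence is $D(V\|W|P)$, and the output marginal is $(PV)_Y$. The random coding exponent is
$$E_r(R,P)=\min_V\; D(V\|W|P)+|I(P,V)-R|^+ .$$
On input pairs we define the channels $W_{\rm a}(y|x,\tilde x)=W(y|x)$ and $W_{\rm r}(y|x,\tilde x)=W(y|\tilde x)$. Logarithms are natural, $\min\emptyset=\infty$, and $0\cdot\infty=0$.

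## III. An Achievable Trade Off

Fix $n\ge 1$, $R\ge0$, $\alpha\in(0,1]$, a distribution $P$ on $\mathcal X$ and a distribution $\Pi$ on $\mathcal X^2$. In this section $k=\alpha n$ is an integer, $P$ is a type of length $k$, and $\Pi$ is a type of length $\ell=n-k$. The Appendix removes these assumptions.

For $c\in\{{\rm a},{\rm r}\}$ let
$$f_c(V,\hat V,U)=\alpha D(V\|W|P)+|\alpha I(P,\hat V)-R|^++(1-\alpha)D(U\|W_c|\Pi),$$
and let $E_*=\alpha E_r(R/\alpha,P)$.

### A. Two Moments of Types

Let $\mathcal T_P$ be the set of sequences of type $P$. Among the at most $(k+1)^{|\mathcal X|-1}$ types, $P$ is the most likely under $P^k$ [7], so
$$|\mathcal T_P|\ge (k+1)^{-(|\mathcal X|-1)}e^{kH(P)}.\tag{1}$$

**Lemma 1.**

(a) *Send a fixed sequence $u\in\mathcal U^k$ of type $P_u$ through a DMC $G$ with output alphabet $\mathcal Y$. The conditional type $V$ of the output satisfies*
$$\mathbf E\,e^{kD(V\|G|P_u)}\le(k+1)^{|\mathcal U|(|\mathcal Y|-1)}.$$

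(b) *Fix $y\in\mathcal Y^k$ and draw $x$ uniformly from $\mathcal T_P$. The conditional type $V$ of $y$ given $x$ satisfies*
$$\mathbf E\,e^{kI(P,V)}\le(k+1)^{(|\mathcal X|-1)|\mathcal Y|}.$$

*Proof.* Write $H(v|u)$ for empirical conditional entropy. Fix $u$ and a conditional type. Under the DMC given by this conditional type, each sequence $v$ having that type has probability $e^{-kH(v|u)}$. Hence these numbers sum to at most one over each joint type.

In (a), an output $y$ of positive probability contributes $G^k(y|u)\,e^{kD(V\|G|P_u)}=e^{-kH(y|u)}$. A joint type with a given first marginal is determined by $|\mathcal U|(|\mathcal Y|-1)$ counts.

In (b), by (1), each $x$ contributes at most $(k+1)^{|\mathcal X|-1}e^{-kH(x|y)}$. A joint type with both marginals given is determined by $(|\mathcal X|-1)(|\mathcal Y|-1)$ counts. ∎

### B. Coding Algorithm

There are $\lfloor e^{nR}\rfloor+1$ messages, each with a codeword in $\mathcal T_P$. The transmitter first sends the codeword of $M$. Let $V_m$ be the conditional type of $Y^k$ given the codeword of $m$. All the $V_m$ have the same output marginal, namely the type of $Y^k$.

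The *tentative decision* $\tilde M$ maximizes $I(P,V_j)$ over all $j$. The *rival* $m^*$ of a message $m$ maximizes it over $j\ne m$. Ties go to the smallest index, so $M^*=\tilde M$ whenever $\tilde M\neq M$.

Fix an accept word and a reject word of length $\ell$ with joint type $\Pi$. The transmitter, which learns $\tilde M$ through feedback, sends the accept word ($c={\rm a}$) if $\tilde M=M$ and the reject word ($c={\rm r}$) otherwise. Let $U$ be the conditional type of these $\ell$ outputs given the pair of words. With $c$ the label actually sent, define the *score*
$$S=f_c(V_M,V_{M^*},U).$$

**Lemma 2.** *For some choice of codewords,*
$$\mathbf E\,e^{nS}\le K_n:=(n+1)^{(|\mathcal X|^2+|\mathcal X|)(|\mathcal Y|-1)+|\mathcal X||\mathcal Y|}.$$

*Proof.* Draw the codewords independently and uniformly from $\mathcal T_P$. Since $e^{|t|^+}\le1+e^t$,
$$e^{nS}\le e^{kD(V_M\|W|P)}\cdot\Big(1+e^{-nR}\sum_{m\ne M}e^{kI(P,V_m)}\Big)\cdot e^{\ell D(U\|W_c|\Pi)}.\tag{2}$$
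We average the three factors from right to left.

Given the codewords, $M$ and $Y^k$, the first two factors and $c$ are fixed. By Lemma 1(a) the third factor has mean at most $(n+1)^{|\mathcal X|^2(|\mathcal Y|-1)}$.

Given $M$, its codeword and $Y^k$, the other codewords are still uniform, and there are at most $e^{nR}$ of them. By Lemma 1(b) the second factor has mean at most $1+(n+1)^{(|\mathcal X|-1)|\mathcal Y|}\le(n+1)^{|\mathcal X||\mathcal Y|}$.

By Lemma 1(a) the first factor has mean at most $(n+1)^{|\mathcal X|(|\mathcal Y|-1)}$. The product of the three bounds is $K_n$, and some codebook is no worse than the average. ∎

### C. Decoding Rule

Let $E_{\mathbf x}\ge0$ be the desired erasure exponent. If $E_{\mathbf x}>E_*$, the receiver always outputs $\tilde M$. Otherwise it outputs $\tilde M$ when
$$f_{\rm a}(V_{\tilde M},V_{\tilde M^*},U)\le E_{\mathbf x},\tag{3}$$
and erases when (3) fails. The left side of (3) is the value that $S$ has if $\tilde M$ is correct.

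### D. Error Analysis

Let $\mathcal V$ be the set of triples $(V,\hat V,U)$ with $I(P,V)\ge I(P,\hat V)$ and $(PV)_Y=(P\hat V)_Y$. The exponent of [1, Theorem 1] is
$$E_{\mathbf e}=\begin{cases}E_*&\text{if }E_{\mathbf x}>E_*,\\[2pt] \min\{f_{\rm r}(\hat V,V,U):(V,\hat V,U)\in\mathcal V,\ f_{\rm a}(V,\hat V,U)\le E_{\mathbf x}\}&\text{if }E_{\mathbf x}\le E_*.\end{cases}$$

**Theorem 1.** *For all $n,R,E_{\mathbf x},\alpha,P,\Pi$ there is a deterministic feedback code of length $n$ with*
$$|\mathcal M|> e^{nR},\qquad P_{\mathbf x}\le e^{-n(E_{\mathbf x}-\delta_n')},\qquad P_{\mathbf e}\le e^{-n(E_{\mathbf e}-\delta'_n)},$$
*where $\delta_n'=(|\mathcal X|+1)^2|\mathcal Y|\ln(n+1)/n$.*

The term $\delta_n'$ is the same as in [1]. The rate loss $\delta_n$ allowed there is not needed.

*Proof.* Take the codebook of Lemma 2. Since $K_n\le e^{n\delta'_n}$, Markov's inequality gives $\mathbf P[S\ge s]\le e^{-n(s-\delta_n')}$ for all $s\le\infty$. It therefore suffices to show that an erasure implies $S\ge E_{\mathbf x}$ and that an error implies $S\ge E_{\mathbf e}$.

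If $\tilde M\ne M$, then $I(P,V_{M^*})\ge I(P,V_M)$, and so
$$S\ge\alpha D(V_M\|W|P)+|\alpha I(P,V_M)-R|^+\ge E_*.\tag{4}$$
This settles the case $E_{\mathbf x}>E_*$, in which there are no erasures. Suppose now that $E_{\mathbf x}\le E_*$.

*Erasure.* If $\tilde M=M$, the failure of (3) says that $S>E_{\mathbf x}$. If $\tilde M\ne M$, then $S\ge E_*\ge E_{\mathbf x}$ by (4).

*Error.* Here $\tilde M\ne M$ and (3) holds. Since $I(P,V_M)\le I(P,V_{\tilde M^*})$, we also have $f_{\rm a}(V_{\tilde M},V_M,U)\le E_{\mathbf x}$. The triple $(V_{\tilde M},V_M,U)$ lies in $\mathcal V$, so it is feasible in the minimum defining $E_{\mathbf e}$. Hence $S=f_{\rm r}(V_M,V_{\tilde M},U)\ge E_{\mathbf e}$. ∎

## IV. An Outer Bound for the Trade Off

This section is independent of the previous one. For a channel $V$ from $\mathcal X$ to $\mathcal Y$, let $C(V)$ be its capacity and let
$$\Delta(V)=\max_xD\big(V(\cdot|x)\|W(\cdot|x)\big).$$
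Let $\mathcal K$ be the set of $(u,v)\in[0,\infty)^2$ for which some channel $U$ satisfies
$$D\big(U(\cdot|x,\tilde x)\|W(\cdot|x)\big)\le u,\qquad D\big(U(\cdot|x,\tilde x)\|W(\cdot|\tilde x)\big)\le v\qquad\text{for all }x,\tilde x.\tag{5}$$
This set is convex and closed, because divergence is convex and lower semicontinuous and the set of channels is compact.

### A. Two Interchangeable Messages

**Lemma 3.** *Let $0\le\beta<1$, $\Delta(V)<\infty$, $\beta C(V)\le R$ and $(u,v)\in\mathcal K$. Put $g(w)=\beta\Delta(V)+(1-\beta)w$. Suppose a reliable sequence has rate at least $R$, erasure exponent $E'_{\mathbf x}$, and error exponent $E'_{\mathbf e}>g(v)$. Then $g(u)>0$ and $\min\{E'_{\mathbf x},E'_{\mathbf e}\}\le g(u)$.*

*Proof.* Let $g_\gamma$ be $g$ with $(1-\gamma)\beta$ in place of $\beta$. Take $\gamma\in(0,1)$ small enough that $E'_{\mathbf e}>g_\gamma(v)$, and put $k=\lfloor(1-\gamma)\beta n\rfloor$. With $U$ as in (5), define a law $Q$ of $(M,M',Z^n)$ in three steps.

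1. Run the encoder on $M$ for $k$ time units, over $V$ instead of $W$.
2. Draw $M'$ from the resulting posterior $q(\cdot|Z^k)$ of $M$, independently of $M$ given $Z^k$.
3. For $t>k$, draw $Y_t$ from $U(\cdot|X_t,X_t')$, where $X_t=X_t(M,Z^{t-1})$ and $X'_t=X_t(M',Z^{t-1})$.

Under $Q$, the chain rule gives $I(M;Z^k)\le kC(V)\le(1-\gamma)nR$, as in Shannon's converse with feedback [2]. Fano's inequality, applied to the estimate $M'$, gives
$$Q[M'\ne M]\ge1-\frac{(1-\gamma)nR+\ln2}{\ln|\mathcal M|}\ge\gamma-o(1).\tag{6}$$
This also holds for $R=0$, because $|\mathcal M|\to\infty$.

Let $P_1$ be the law obtained by drawing every $Y_t$ from $W(\cdot|X_t)$ while keeping the kernel $q$ in step 2, extended arbitrarily where it is undefined. Under $P_1$ the pair $(M,Z^n)$ has its true law, and
$$\ln\frac{dQ}{dP_1}=\sum_{t\le k}\ln\frac{V(Y_t|X_t)}{W(Y_t|X_t)}+\sum_{t>k}\ln\frac{U(Y_t|X_t,X'_t)}{W(Y_t|X_t)}.$$
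Under $Q$ the summands are uniformly bounded. Given everything drawn before $Y_t$, their means are at most $\Delta(V)$ in the first sum and at most $u$ in the second. Subtracting these conditional means leaves a martingale of variance $O(n)$. By Chebyshev's inequality, $\ln(dQ/dP_1)\le ng_\gamma(u)+o(n)$ with $Q$-probability $1-o(1)$. Thus every event $F$ satisfies
$$Q[F]\le e^{ng_\gamma(u)+o(n)}P_1[F]+o(1).\tag{7}$$

Under $Q$, the triples $(M,M',Z^k)$ and $(M',M,Z^k)$ have the same law. So $Q$ is also generated by sending $M'$ in step 1 and drawing $M$ in step 2. Let $P_2$ be $P_1$ with $M$ and $M'$ exchanged. The same argument, using the second inequality in (5), gives
$$Q[F]\le e^{ng_\gamma(v)+o(n)}P_2[F]+o(1).\tag{8}$$

Under $P_2$ the transmitted message is $M'$, so $P_2[\hat M=M\ne M']\le P_{\mathbf e}$. By (8) and the choice of $\gamma$, we get $Q[\hat M=M\ne M']\to0$. Then (6) gives
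$$Q[\hat M\ne M]\ge\gamma-o(1),\qquad\text{whereas}\qquad P_1[\hat M\ne M]=P_{\mathbf e}+P_{\mathbf x}\to0 .$$
If $g(u)=0$ then $Q=P_1$, which is therefore impossible. Finally, (7) gives $P_{\mathbf e}+P_{\mathbf x}\ge e^{-ng_\gamma(u)-o(n)}$, so $\min\{E'_{\mathbf x},E'_{\mathbf e}\}\le g_\gamma(u)$. Let $\gamma\downarrow0$. ∎

### B. The Exponents in the Bound

Assume that the zero-error capacity is zero, that is, the supports of any two rows of $W$ intersect. Following [1], put
$$\Gamma(T)=\sup_\Pi\ \min_{U:\,D(U\|W_{\rm a}|\Pi)\le T}D(U\|W_{\rm r}|\Pi),$$
$$T_0=\max_{x,\tilde x}\Big(-\ln\!\!\sum_{y:W(y|\tilde x)>0}\!\!W(y|x)\Big),\qquad T^*=\sup_{T\ge0}\min\{T,\Gamma(T)\}.$$

The function $\Gamma$ is nonincreasing and convex. Among distributions carried by the support of $W(\cdot|\tilde x)$, the divergence from $W(\cdot|x)$ is least for $W(\cdot|x)$ conditioned on that support. It follows that $\Gamma$ is infinite below $T_0$ and bounded on $[T_0,\infty)$. Hence $\Gamma$ is continuous on $(T_0,\infty)$, and $T^*<\infty$.

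Taking each $\Pi$ to be a point mass shows that $(T,\Gamma(T))\in\mathcal K$ for $T\ge T_0$. For $T>T^*$ we have $\Gamma(T)\le T^*$, so closedness gives $(T^*,T^*)\in\mathcal K$.

Haroutunian's exponent is the convex function $E_H(R)=\min\{\Delta(V):C(V)\le R\}$. The curve $\tilde E_H$ of [1] replaces its low rate part by the supporting line through $(0,T^*)$. Equivalently,
$$\tilde E_H(R)=\min\{\mu\Delta(V)+(1-\mu)T^*:\ 0\le\mu\le1,\ \Delta(V)<\infty,\ \mu C(V)\le R\}.\tag{9}$$
This function is nonincreasing and vanishes at $C$.

### C. The Straight Line Bound with Erasures

**Theorem 2.** *Let $W$ have zero-error capacity zero. Let $0\le R<r\le C$ and $\lambda=R/r$, and suppose that $\lambda\tilde E_H(r)\le E_{\mathbf x}\le\tilde E_H(R)$. Put $T=(E_{\mathbf x}-\lambda\tilde E_H(r))/(1-\lambda)$. Unless $T=T_0>0$,*
$$\mathcal E_{\mathbf e}(R,E_{\mathbf x})\le\lambda\tilde E_H(r)+(1-\lambda)\Gamma(T).\tag{10}$$

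*Proof.* Write $E_1=\tilde E_H(r)$. Let $(\mu,V)$ attain this value in (9), and put $\beta=\lambda\mu$. Then $\beta C(V)\le R$, so (9) gives $E_{\mathbf x}\le\tilde E_H(R)\le\lambda E_1+(1-\lambda)T^*$. That is, $T\le T^*$.

For $\tau\ge T_0$, convexity shows that
$$(u,v)=\frac{\lambda(1-\mu)}{1-\beta}\,(T^*,T^*)+\frac{1-\lambda}{1-\beta}\,(\tau,\Gamma(\tau))$$
lies in $\mathcal K$. For this pair, Lemma 3 applies with
$$g(u)=\lambda E_1+(1-\lambda)\tau,\qquad g(v)=\lambda E_1+(1-\lambda)\Gamma(\tau).$$

If $T<T_0$, the right side of (10) is infinite. If $T>T_0$, take $\tau\in(T_0,T)$. Then $g(u)<E_{\mathbf x}$. Also $g(u)\le g(v)$, because $\tau<T^*$ implies $\Gamma(\tau)\ge\tau$. By Lemma 3, no reliable sequence with rate at least $R$ and erasure exponent at least $E_{\mathbf x}$ has error exponent above $g(v)$. Let $\tau\uparrow T$.

There remains $T=T_0=0$, so that $E_{\mathbf x}=\lambda E_1$. If $E_{\mathbf x}=0$, take $\tau=0$. Then $g(u)=0$, and Lemma 3 gives (10). If $E_{\mathbf x}>0$, then $R>0$ and $r<C$. Every $r'\in(r,C]$ then has a positive value of $T$, so the previous case gives $\mathcal E_{\mathbf e}(R,E_{\mathbf x})\le\lambda E_1+(1-R/r')\Gamma(0)$. Let $r'\downarrow r$. ∎

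Theorem 2 is [1, Theorem 3]; the lower bound on $E_{\mathbf x}$ is the condition written there as $r\ge r_h(R,E_{\mathbf x})$. At $r=R$ the expression for $T$ is $0/0$. When $\Gamma(0)<\infty$, the limiting bound $\mathcal E_{\mathbf e}(R,\tilde E_H(R))\le\tilde E_H(R)$ follows by letting $r\downarrow R$ or, at capacity, by monotonicity in $R$.

We have made explicit two restrictions that the proof in [1] also relies on. Neither can be dropped.

- That proof treats $\Gamma(T_0)$ as infinite when $T_0>0$. On a binary erasure channel, repeating each of $\lceil\sqrt n\rceil$ bits until it arrives gives erasure exponent $T_0$ and no errors. So (10) would fail at $R=0$ and $T=T_0$.
- The hypothesis is printed in [1] as $E_{\mathbf x}\le E_H(R)$, but the step $T\le T^*$ uses $\tilde E_H(R)$. Consider the quaternary symmetric channel with off-diagonal entries $e^{-L}$, for large $L$. Here $E_H(0)=3L/4+O(1)$ and $\Gamma(E_H(0))\le L/4+O(1)$, while expurgated codes [18] achieve $3L/8-O(1)$ at rate zero without erasing.

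## V. Discussion

Both proofs rest on exchanging two messages. In the inner bound, the test (3) limits the score that the tentative decision would have against the true message, and exchanging the two gives the actual score. In the outer bound, the true message and a posterior sample are interchangeable at time $k$, and the rest of the block must separate them.

The packing lemma controls every pair of shells for every message, whereas Theorem 1 needs only one expectation. That expectation does not involve $E_{\mathbf x}$. For given $(n,R,\alpha,P,\Pi)$, one encoder therefore serves the whole trade off curve, and only the receiver's threshold changes. The optimization over $(\alpha,P,\Pi)$ in [1] uses only the statement of Theorem 1 and is unaffected. We have not narrowed the gap between the two bounds, and we have not revisited the results of [1] on list decoding and error-free codes.

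## Appendix: Arbitrary $\alpha$, $P$ and $\Pi$

In [1] the first phase has length $\lceil\alpha n\rceil$, which is identified with $\alpha n$ in the exponents. We show that Theorem 1 holds as stated for every $\alpha\in(0,1]$ and all distributions $P$ and $\Pi$. Put $\nu=\alpha n$.

If $\nu<|\mathcal X|^2$, then $nE_*\le\nu\ln|\mathcal Y|\le n\delta'_n$. The theorem then holds by always erasing when $E_{\mathbf x}\le E_*$, and never erasing otherwise.

Suppose $\nu\ge|\mathcal X|^2$. Use each letter $x$ exactly $k_x=\lfloor(\nu-|\mathcal X|^2)P(x)\rfloor$ times in every codeword. Use each pair $(x,\tilde x)$ exactly $\lceil(n-\nu)\Pi(x,\tilde x)\rceil$ times in the control words. Call the resulting lengths $k,\ell$ and the resulting types $P',\Pi'$. Then $k+\ell\le n$, and any remaining channel uses are ignored. Moreover,
$$d:=\nu-k\le d_0:=|\mathcal X|^2+|\mathcal X|.$$

Let $V'_m$ be the conditional type of $Y^k$ given codeword $m$. Define $V_m$ by filling in the missing letters with $W$:
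$$\nu P(x)V_m(y|x)=k_xV'_m(y|x)+(\nu P(x)-k_x)W(y|x).$$
The $V_m$ still have a common output marginal under $P$. Define $\tilde M$, the rivals, $S$ and the decoder from these $V_m$ as before. The two implications in the proof of Theorem 1 are unchanged, so only the moment bound has to be checked. We have
$$\nu D(V_m\|W|P)\le kD(V'_m\|W|P'),\qquad(n-\nu)D(U\|W_c|\Pi)\le\ell D(U\|W_c|\Pi'),$$
by convexity and by termwise comparison, respectively.

The joint law $PV_m$ is a mixture of $P'V'_m$ and another law of weight $d/\nu$. Let $B$ indicate the component. From $I(X;Y)\le I(X;Y|B)+H(B)$ and $\nu H(B)\le d\ln(e\nu/d)$ we get
$$\nu I(P,V_m)-kI(P',V_m')\le d\ln\frac{e|\mathcal X|\nu}{d}\le d_0\ln\frac{e\nu}{|\mathcal X|+1}\le d_0\ln(n+1).$$
The middle step holds because $d\ln(e|\mathcal X|\nu/d)$ increases for $d\le|\mathcal X|\nu$, and $d_0\le|\mathcal X|\nu$.

Thus (2) holds with $P',\Pi',V'_m$ on its right side and an extra factor $(n+1)^{d_0}$. The averaging in Lemma 2 now gives a codebook with
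$$\mathbf E\,e^{nS}\le(n+1)^{d_0}K_n=(n+1)^{(|\mathcal X|^2+2|\mathcal X|)|\mathcal Y|}\le e^{n\delta'_n}.\qquad∎$$
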